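\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}

\begin{document}
\title{Maximal tori in the outer automorphism groups of the $2$-adic ring $C^*$-algebra and of other simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
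The automorphisms of the $2$-adic ring $C^*$-algebra $\Q_2$ that fix the generating unitary are known to form a maximal abelian subgroup of $\Aut(\Q_2)$. We prove that their classes form a maximal abelian subgroup of $\out(\Q_2)$, and that this subgroup has index two in its normalizer, the other coset being that of the flip-flop. The same holds for the automorphisms fixing the diagonal $\D_2$. These results come from a theorem on an arbitrary Cartan subalgebra $C(X)$ of a unital separable simple $C^*$-algebra $A$, which need not be nuclear. The centralizer in $\out(A)$ of the automorphisms fixing $C(X)$ is abelian, and it is an extension of a subgroup of $H^2(X,\mathbb{Z})$ by the group of their classes. Two Cartan subalgebras have the same such centralizer if and only if they have the same central sequences, and if and only if a non-zero element of $A$ intertwines them. In particular, Cuntz's torus is maximal abelian in $\out(\O_n)$, and its normalizer there is the image of $\Aut(\O_n,\D_n)$.
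\end{abstract}

\tableofcontents

\section{Introduction}
The comparison between automorphism groups of $C^*$-algebras and compact Lie groups goes back to Cuntz \cite{Cuntz}. He showed that the automorphisms of $\O_n$ fixing the diagonal $\D_n$ pointwise form a maximal abelian subgroup of $\Aut(\O_n)$, and he treated this subgroup as a maximal torus. The corresponding Weyl groups have since been studied in depth, see e.g.\ \cite{CHS}. Aiello, Conti and Rossi \cite{ACR} brought this point of view to the $2$-adic ring $C^*$-algebra of Larsen and Li \cite{LarsenLi}. This is the simple $C^*$-algebra $\Q_2$ with a unitary generator $U$ and an isometric generator $S_2$, universal for the relations
$$S_2U=U^2S_2,\qquad S_2S_2^*+US_2S_2^*U^*=1 .$$
The isometries $S_1\doteq US_2$ and $S_2$ generate a copy of $\O_2$, and the flip-flop $\widetilde\lambda_f$ is the automorphism of $\Q_2$ that exchanges them and sends $U$ to $U^*$. The main results of \cite{ACR} are as follows. The automorphisms fixing $U$ are the maps $\beta^g$ with $\beta^g(S_2)=g(U)S_2$, $g\in C(\mathbb{T},\mathbb{T})$. They form a maximal abelian subgroup of $\Aut(\Q_2)$. Some of them fail to commute with the flip-flop modulo inner automorphisms, so that $\out(\Q_2)$ is not abelian.

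Several extensions are known. The group $\Aut_{\D_2}(\Q_2)$ is also maximal abelian in $\Aut(\Q_2)$ \cite{ACR2}, and Komura proved the analogous statement for a wide class of groupoid $C^*$-algebras \cite{Komura}; see \cite{Komura2} for further results on automorphisms fixing a Cartan subalgebra. Oyetunbi and Yang \cite{OY} determined all the automorphisms of $\Q_2$ that map $C^*(U)$ onto itself, obtaining the Weyl group $\mathbb{Z}(2^\infty)\rtimes\mathbb{Z}/2\mathbb{Z}$. They also showed that the image of $\Aut(\Q_2,\O_2)$ in $\out(\Q_2)$ is not abelian.\\

These maximality theorems and Weyl groups all refer to $\Aut(A)$. There, an automorphism that normalizes the torus of a maximal abelian subalgebra $B\subset A$ must preserve $B$, since the torus contains $\ad(b)$ for every unitary $b\in B$. This argument is not available in $\out(A)$, where each $\ad(b)$ is trivial and $B$ is defined only up to inner conjugacy. The purpose of this paper is to show that the theory nevertheless holds in $\out(A)$. We prove that an automorphism of $\Q_2$ commutes with every $\beta^g$ modulo inner automorphisms only if it is some $\beta^g$ up to an inner automorphism. Thus the failure of commutativity found in \cite{ACR} for the flip-flop occurs for \emph{every} class outside the torus. We also prove that the normalizer of the torus in $\out(\Q_2)$ is generated by the torus and the flip-flop. Both facts hold for $\D_2$ as well. They concern arbitrary automorphisms, which are not assumed to preserve any subalgebra. We do not obtain a description of the whole of $\out(\Q_2)$.

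The maximality is not special to $\Q_2$. Let $B=C(X)$ be a Cartan subalgebra of a unital separable simple $C^*$-algebra $A$. Denote by $\T_B$ the image of $\Aut_B(A)$ in $\out(A)$. We show that the centralizer $\Z_B$ of $\T_B$ in $\out(A)$ is abelian and fits into an exact sequence
$$1\longrightarrow\T_B\longrightarrow\Z_B\longrightarrow H^2(X,\mathbb{Z}).$$
So $\T_B$ lies in exactly one maximal abelian subgroup of $\out(A)$, and it is itself maximal abelian when $H^2(X,\mathbb{Z})=0$. An example in $\O_2$ shows that the last arrow can be non-zero. Moreover, $\Z_B=\Z_C$ for a second Cartan subalgebra $C$ if and only if there is a non-zero $v\in A$ with $vBv^*\subset C$ and $v^*Cv\subset B$. To our knowledge these statements are new even for the diagonal of $\O_n$.\\

The proof draws on ideas from elsewhere. The passage from commutation in $\out(A)$ to central sequences, by way of Polish groups, follows Connes' treatment of centrally trivial automorphisms of factors \cite{Connes}, which J.~Phillips took up for $C^*$-algebras \cite{Phillips}. Our central step says that two Cartan subalgebras with the same central sequences are intertwined by an element of $A$. Its conclusion is modelled on Popa's criterion for Cartan subalgebras of II$_1$ factors \cite[Theorem A.1]{Popa}, but the proof has to work in norm. Matching two orthonormal bases through large matrix coefficients is a technique from the rigidity theory of Roe algebras \cite{SW,WW}, and the use of commutators with Lipschitz functions comes from \cite{ST}. In that theory an amenability condition is normally used to show that an operator belongs to the algebra. Here simplicity takes its place, through an argument suggested by Kishimoto's lemma \cite{Kishimoto}.\\

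Section \ref{SecFirst} collects the tools and constructs the group $\Z_B$. Section \ref{SecStructure} leads up to the intertwining result, Theorem \ref{Intertwine}. In Section \ref{SecOuter} we compare the tori of two Cartan subalgebras, Theorem \ref{Compare}, and compute the centralizer of a torus, Theorem \ref{Centralizer}. Section \ref{SecNotable} treats $\Q_2$ and $\O_n$, see Theorems \ref{Qtwo} and \ref{On}. The main results are Theorems \ref{Compare}, \ref{Centralizer} and \ref{Qtwo}. An elementary fact about dyadic affine maps is proved in the Appendix.

From now on $A$ is a unital separable simple $C^*$-algebra, and $[\alpha]$ is the class in $\out(A)$ of $\alpha\in\Aut(A)$. The groups $\Aut_B(A)$ and $\Aut(A,B)$ consist of the automorphisms preserving $B$ pointwise and globally, respectively. Inner products are linear in the second variable, and countable sets may be finite.

\section{First results}\label{SecFirst}

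A normalizer of $B\subset A$ is an element $n\in A$, not necessarily a partial isometry, with $nBn^*\cup n^*Bn\subset B$. A Cartan subalgebra is a maximal abelian subalgebra $B=C(X)$ whose normalizers generate $A$ and which is the range of a faithful conditional expectation $E_B$. By Renault's theorem \cite{Renault}, $A$ is then the reduced $C^*$-algebra of a twist over a second countable, locally compact, Hausdorff, \'etale groupoid $G$ with unit space $X$. The arrows of $G$ are the germs of the partial homeomorphisms of $X$ induced by normalizers, and $s,r$ denote their source and range. We use the following standard features of this model.

\begin{itemize}
\item All orbits are dense, as $A$ is simple. The points with trivial isotropy, which we call \emph{free}, form an invariant dense $G_\delta$ set.
\item Each $a\in A$ is a continuous section, vanishing at infinity, of a Hermitian line bundle over $G$, and $\sum_{s(\gamma)=x}|a(\gamma)|^2=E_B(a^*a)(x)$. We call $a$ \emph{$B$-elementary} if it has compact support in an open bisection over which the bundle is trivial. Such elements are normalizers, and they span a dense subspace.
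\item If $x_0$ is free, evaluation at $x_0$ extends to a unique state of $A$. Its GNS representation $\pi_{x_0}$ is irreducible. It has an orthonormal basis $(\delta_x)$ indexed by the orbit of $x_0$, with
$$b\delta_x=b(x)\delta_x,\qquad \ip{\delta_x}{a\delta_x}=E_B(a)(x),\qquad |\ip{\delta_{r(\gamma)}}{a\delta_{s(\gamma)}}|=|a(\gamma)|$$
for $b\in B$ and $a\in A$.
\end{itemize}

Let $C=C(Y)$ be another Cartan subalgebra. An \emph{intertwiner} from $B$ to $C$ is an element $v\in A$ with $vBv^*\subset C$ and $v^*Cv\subset B$. Like a normalizer \cite{Kumjian}, it induces a homeomorphism $h_v$ from $\{v^*v>0\}\subset X$ onto $\{vv^*>0\}\subset Y$ such that $v^*cv=(c\circ h_v)v^*v$ for $c\in C$. (View $v$ as a normalizer of $C\oplus B$ in $M_2(A)$.) Suppose that $f\in B$ has compact support in the domain of $h_v$, and that $b\in B$ agrees with $c\circ h_v$ on that support. Then
\begin{equation}\label{pass}
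c\,(vf)=(vf)\,b\qquad\text{and}\qquad (vf)^*c=b\,(vf)^* .
\end{equation}
In particular, if $n$ is $B$-elementary, then for each $b\in B$ there is $b'\in B$ with $bn=nb'$ and $n^*b=b'n^*$.

\subsection{Lipschitz functions along the orbits}
We need a length function on $G$, cf.\ \cite{MaWu}. Choose a continuous proper function $\rho\colon G\to[0,\infty)$ that is invariant under inversion, vanishes on the compact open set $X$, and is at least $1$ elsewhere. Let $\ell(\gamma)$ be the infimum of $\sum_i\rho(\gamma_i)$ over all factorizations $\gamma=\gamma_1\cdots\gamma_k$. Then $\ell$ is symmetric and subadditive, vanishes on $X$, and is at least $1$ elsewhere. A bound on the sum bounds the number of non-unit factors and confines them to a compact set. Hence the infimum is attained and the sets $\{\ell\le R\}$ are compact. Factorizations extend along open bisections, so $\ell$ is also upper semicontinuous, and therefore continuous.

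On the orbit of a free point, $d(r(\gamma),s(\gamma))\doteq\ell(\gamma)$ is a metric with finite balls. Compactness of $\{1\le\ell\le R\}$ gives the following \emph{separation property}: for each $R$, a free point has a neighbourhood in which distinct points of its orbit are at distance greater than $R$.

A function $g$ on $X$, or on one orbit, is called \emph{$L$-Lipschitz} if it takes values in $[0,1]$ and $|g(r(\gamma))-g(s(\gamma))|\le L\ell(\gamma)$ for all relevant $\gamma$. For every $a\in A$,
\begin{equation}\label{central}
\sup\{\|[g,a]\| : g\ \text{is $L$-Lipschitz}\}\longrightarrow0\qquad\text{as } L\to0 .
\end{equation}
Here $g$ may range over $B$, or over functions on a free orbit acting diagonally in its representation. Indeed, for elementary $a$ the commutator has norm at most $L\|a\|\max_{\mathrm{supp}\,a}\ell$.

For $f\colon X\to[0,1]$ put
$$f^L(x)\doteq\max_{s(\gamma)=x}\big(f(r(\gamma))-L\ell(\gamma)\big).$$
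This function is $L$-Lipschitz. It is continuous when $f$ is, because $s$ is a local homeomorphism and only the compact set $\{\ell\le1/L\}$ contributes. If $N\subset X$ is closed and non-empty, we write $g_N\doteq(1_N)^L$ and $g_x\doteq g_{\{x\}}$. Choosing continuous $f_k\downarrow1_N$, we see that $g_N$ is the pointwise decreasing limit of the $L$-Lipschitz functions $f_k^L\in B$. The function $g_N$ equals $1$ on $N$ and vanishes on the orbits that miss $N$. For a free point $x$, the function $g_x$ has finite support, and it equals $\max\{0,1-Ld(\cdot,x)\}$ on the orbit of $x$.

\subsection{Two abelian groups of outer automorphisms}
For $\alpha\in\Aut(A)$ consider the right $B$-module
$$M_\alpha\doteq\{w\in A:\alpha(b)w=wb\ \text{ for all } b\in B\}.$$
Spaces of this kind were used in \cite{BarlakLi}. Since $M_{\ad(u)\circ\alpha}=uM_\alpha$, we can define
$$\Z_B\doteq\{[\alpha]\in\out(A): M_\alpha\neq0\}.$$
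This set contains the image $\T_B$ of $\Aut_B(A)$. It will be identified with the centralizer of $\T_B$ in Theorem \ref{Centralizer}.

\begin{lemma}\label{Frame}
Every $w\in M_\alpha$ satisfies $w^*w\in B$ and $ww^*=\alpha(w^*w)$. If $M_\alpha\ne0$, there are $w_1,\dots,w_k\in M_\alpha$ with $\sum_iw_i^*w_i=\sum_iw_iw_i^*=1$.
\end{lemma}
\begin{proof}
By maximality, $f\doteq w^*w$ lies in $B$ and $ww^*=\alpha(b)$ for some $b\in B$. We have $\alpha(b^2)=wfw^*=\alpha(fb)$ and $f^2=w^*\alpha(b)w=fb$. Thus $(b-f)^2=0$.

If $n$ is elementary, then $w'\doteq\alpha(n)wn^*$ lies in $M_\alpha$ by \eqref{pass}, and $w'^*w'=n(w^*w)(n^*n)n^*$. For $w\neq0$ these functions have no common zero, since orbits are dense. By compactness finitely many of them have an invertible sum, which we may normalize to be $1$. The first assertion then gives $\sum_iw_iw_i^*=1$.
\end{proof}

\begin{lemma}\label{Bimodule}
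Any two bounded $B$-bimodule maps $\Phi,\Psi\colon A\to A$ commute.
\end{lemma}
\begin{proof}
Let $n$ be elementary. Choose an elementary $n_1$ of modulus one on the support of $n$, so that $n=n_1b$ with $b\in B$ and $n_1n_1^*n=n$. By \eqref{pass}, $\phi\doteq n_1^*\Phi(n_1)$ commutes with $B$, so $\phi\in B$. Then $\Phi(n)=n_1n_1^*\Phi(n_1)b=n\phi$. Likewise $\Psi(n)=n\psi$ with $\psi\in B$. Hence $\Phi\Psi(n)=n\phi\psi=\Psi\Phi(n)$.
\end{proof}

\begin{proposition}\label{Exact}
The set $\Z_B$ is an abelian subgroup of $\out(A)$, and there is a homomorphism from $\Z_B$ to the \v{C}ech cohomology group $H^2(X,\mathbb{Z})$ with kernel $\T_B$. In particular, $\T_B$ has countable index in $\Z_B$.
\end{proposition}
\begin{proof}
If $w\in M_\alpha$, then $\alpha^{-1}(w^*)\in M_{\alpha^{-1}}$, so $\Z_B$ is closed under inversion. Let $(v_i)\subset M_\alpha$ and $(w_j)\subset M_\beta$ be families as in Lemma \ref{Frame}. Let $P$ and $Q$ be the rows with entries $\alpha(w_j)v_i$ and $\beta(v_i)w_j$. Then $PP^*=QQ^*=1$, and the entries of $P$ lie in $M_{\alpha\beta}$. Hence $\Z_B$ is a group.

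The maps $\Phi_{ik}(a)\doteq v_i^*\alpha(a)v_k$ and $\Psi_{jl}(a)\doteq w_j^*\beta(a)w_l$ are $B$-bimodule maps. By Lemma \ref{Bimodule},
$$P^*\alpha\beta(a)P=\big(\Phi_{ik}\Psi_{jl}(a)\big)=\big(\Psi_{jl}\Phi_{ik}(a)\big)=Q^*\beta\alpha(a)Q .$$
Taking $a=1$ gives $P^*P=Q^*Q$. So $PQ^*$ is a unitary and $\alpha\beta=\ad(PQ^*)\circ\beta\alpha$.

The matrix $p_\alpha\doteq(v_i^*v_k)$ is a projection over $B$ of trace $1$, and $w\mapsto(v_i^*w)_i$ identifies $M_\alpha$ with its range. Thus $M_\alpha$ is the module of sections of a line bundle over $X$, and we assign to $[\alpha]$ the Chern class of this bundle. The assignment is a homomorphism because $P^*P=p_\alpha\otimes p_\beta$. The class vanishes exactly when $M_\alpha$ contains some $w$ with $w^*w=1$. Such a $w$ is unitary by Lemma \ref{Frame}, so the condition says that $[\alpha]\in\T_B$. Finally, $H^2(X,\mathbb{Z})$ is countable since $X$ is compact and metrizable.
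\end{proof}

\section{Structure results}\label{SecStructure}

A bounded sequence $(a_k)$ in $A$ is central if $\|[a_k,a]\|\to0$ for all $a\in A$. Two subalgebras \emph{have the same central sequences} if every central sequence lying in one of them has distance tending to $0$ from the other. Throughout this section $B=C(X)$ and $C=C(Y)$ are Cartan subalgebras with this property, and $G$ and $H$ are their groupoids, each with a length function. Our aim is to produce a non-zero intertwiner.

Note that $\|g-E_C(g)\|\le2\,\mathrm{dist}(g,C)$. By \eqref{central}, for every $\eps>0$ there is therefore $L(\eps)>0$ such that
\begin{equation}\label{near}
\|g-E_C(g)\|\le\eps\quad\text{for all $L(\eps)$-Lipschitz } g\in B,
\end{equation}
and such that the same holds with $B$ and $C$ exchanged.

\subsection{A common representation}
The first task is to diagonalize the two algebras on the same Hilbert space.

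\begin{lemma}\label{Common}
There are free points $x_0\in X$ and $y_0\in Y$ such that $\pi_{x_0}$ and $\pi_{y_0}$ are unitarily equivalent.
\end{lemma}
\begin{proof}
Take $L=L(1/4)$. For a closed non-empty $N\subset X$, write $g_N$ as the decreasing limit of the functions $f_k^L$. Let $c_N$ be the decreasing limit of the functions $E_C(f_k^L)$; it is upper semicontinuous on $Y$. In any representation $\pi$ of $A$, passing to strong limits in \eqref{near} gives
\begin{equation}\label{quarter}
\|\pi(g_N)-\pi(c_N)\|\le1/4 .
\end{equation}

Let $x_1\in X$ be free. The positive operator $\pi_{x_1}(g_{x_1})$ has finite rank and norm one. By \eqref{quarter}, the spectral projection of $\pi_{x_1}(c_{\{x_1\}})$ for $(1/2,\infty)$ is non-zero and of finite rank. It commutes with $C$, so $C$ has a joint eigenvector in $\pi_{x_1}$. Applying $C$-elementary elements to it, we see that the set $Y_1\subset Y$ of joint eigenvalues contains an orbit. Hence $Y_1$ is dense. By symmetry, $B$ has a joint eigenvector in $\pi_y$ for every free $y\in Y$.

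The non-free points of $X$ form a countable union of non-empty closed sets $N_j$, as one sees by covering $G\setminus X$ with compact sets. We have $\pi_{x_1}(g_{N_j})=0$, so $c_{N_j}\le1/4$ on $Y_1$. The closed sets $\{c_{N_j}\ge1/2\}$ are thus nowhere dense. Their saturations are meagre, because $H$ is a countable union of open bisections. By Baire's theorem there is a free $y_0\in Y$ whose orbit meets none of these sets. Then $\|\pi_{y_0}(c_{N_j})\|\le1/2$, so $\|\pi_{y_0}(g_{N_j})\|\le3/4$ for all $j$.

Let $x_0\in X$ be a joint eigenvalue of $B$ in $\pi_{y_0}$. Then $g_{N_j}(x_0)\le3/4$ for all $j$, so $x_0$ is free. A corresponding unit eigenvector gives the unique state extending evaluation at $x_0$. As $\pi_{y_0}$ is irreducible, it is equivalent to $\pi_{x_0}$.
\end{proof}

We may therefore regard $A$ as acting faithfully on a Hilbert space $\H$ with two orthonormal bases, $(\delta_x)_{x\in X_0}$ and $(\xi_y)_{y\in Y_0}$. Here $X_0$ and $Y_0$ are orbits of free points, and the bases diagonalize $B$ and $C$. Bounded functions on $X_0$ and on $Y_0$ are identified with the corresponding diagonal operators.

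\begin{lemma}\label{Transfer}
If $g$ is $L(\eps)$-Lipschitz on $X_0$, there is $\tilde g\colon Y_0\to[0,1]$ with $\|g-\tilde g\|\le\eps$. In particular,
$$|g(x)-\tilde g(y)|\,|\ip{\xi_y}{\delta_x}|\le\eps\qquad(x\in X_0,\ y\in Y_0).$$
The same holds with $X_0$ and $Y_0$ exchanged.
\end{lemma}
\begin{proof}
Put $L=L(\eps)$ and let $F\subset X_0$ be finite. Choose a continuous $f\colon X\to[0,1]$ that equals $g$ on $F$ and vanishes at the finitely many other points of $X_0$ within distance $1/L$ of $F$. Then $f^L=g$ on $F$. Thus $g$ is a strong limit of $L$-Lipschitz elements $g_k\in B$. By \eqref{near}, any weak cluster point of $E_C(g_k)$ serves as $\tilde g$. The displayed inequality is the bound on a matrix coefficient of $g-\tilde g$.
\end{proof}

\subsection{Matching the two bases}
Choose $x_0\in X_0$ and $y_0\in Y_0$ such that $\tau\doteq|\ip{\xi_{y_0}}{\delta_{x_0}}|>0$. We first show that this coefficient persists at nearby points.

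\begin{lemma}\label{Persist}
Let $W$ be a neighbourhood of $y_0$ and let $\tau'<\tau$. For every $x\in X_0$ close enough to $x_0$ there is $y\in W\cap Y_0$ with $|\ip{\xi_y}{\delta_x}|\ge\tau'$. The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}
\begin{proof}
Let $\mu_x$ be the probability measure on $Y$ that gives mass $|\ip{\xi_y}{\delta_x}|^2$ to each $y\in Y_0$. Since $\int c\,d\mu_x=E_B(c)(x)$, it depends weak$^*$ continuously on $x$. Fix $\eps>0$ with $13\eps^2<\tau^2$ and put $L=L(\eps)$. By the separation property we may assume that $W$ is open and that distinct points of $W\cap Y_0$ are at distance greater than $1/L$.

For $S\subset W\cap Y_0$, the $L$-Lipschitz function $g=\max\{0,1-Ld(\cdot,S)\}$ equals $1$ on $S$ and $0$ on the rest of $W\cap Y_0$. By Lemma \ref{Transfer}, $\|(g-\lambda)\delta_x\|\le\eps$ for some real $\lambda$. Distinguishing the cases $\lambda\le1/2$ and $\lambda\ge1/2$, we get
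\begin{equation}\label{split}
\min\{\mu_x(S),\mu_x(W\setminus S)\}\le4\eps^2 .
\end{equation}
For $x$ close to $x_0$ we have $\mu_x(W)>\tau^2-\eps^2>12\eps^2$. If all atoms in $W$ had mass at most $4\eps^2$, some finite $S$ would have $4\eps^2<\mu_x(S)\le8\eps^2$, contradicting \eqref{split}. So some $y\in W\cap Y_0$ has mass greater than $4\eps^2$. Now \eqref{split} with $S=\{y\}$ gives $\mu_x(\{y\})>\tau^2-5\eps^2$, and $\eps$ can be taken as small as we like.
\end{proof}

Set $\kappa\doteq\tau/40$. Choose $b\in B$ and $c\in C$ with values in $[0,1]$, equal to $1$ near $x_0$ and $y_0$ respectively, and with supports so small that $\|c\delta_{x_0}\|^2$ and $\|b\xi_{y_0}\|^2$ are less than $(1+\kappa^2)\tau^2$. Choose open neighbourhoods $O'$ of $x_0$ and $W$ of $y_0$ such that
$$b=1,\quad E_B(c^2)<(1+\kappa^2)\tau^2\ \text{ on } O',\qquad c=1,\quad E_C(b^2)<(1+\kappa^2)\tau^2\ \text{ on } W.$$
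Call $x\in O'\cap X_0$ and $y\in W\cap Y_0$ \emph{partners} if $|\ip{\xi_y}{\delta_x}|^2\ge(1-\kappa^2)\tau^2$. Since $2(1-\kappa^2)>1+\kappa^2$, no point on either side has two partners. By Lemma \ref{Persist} there is an open set $O$ with $x_0\in O\subset O'$ such that each $x\in O\cap X_0$ has a partner $h(x)$. The map $h$ is injective. The symmetric half of the lemma shows that, for every neighbourhood $O_1\subset O$ of $x_0$,
\begin{equation}\label{onto}
h(O_1\cap X_0)\ \text{ contains all points of $Y_0$ close enough to } y_0 .
\end{equation}

Let $\zeta_x$ be the unit multiple of $\xi_{h(x)}$ with $\ip{\zeta_x}{\delta_x}>0$. Then $\ip{\zeta_x}{\delta_x}\ge(1-\kappa^2)\tau\ge\tau/2$, and
$$\|\tau^{-1}c\delta_x-\zeta_x\|^2\le(1+\kappa^2)-2(1-\kappa^2)+1=3\kappa^2 .$$
Together with the same computation for $b$, this gives
\begin{equation}\label{rough}
\|\tau^{-1}c\delta_x-\zeta_x\|\le2\kappa,\qquad\|\tau^{-1}b\zeta_x-\delta_x\|\le2\kappa\qquad(x\in O\cap X_0).
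\end{equation}
We can repeat the construction inside $O$ and $W$ with a smaller constant in place of $\kappa$. By uniqueness the partners do not change. So for every $\eps>0$ there are a contraction $c_\eps\in C$ and an open set $O_\eps$, with $x_0\in O_\eps\subset O$, such that
\begin{equation}\label{fine}
\|\tau^{-1}c_\eps\delta_x-\zeta_x\|\le\eps\qquad(x\in O_\eps\cap X_0).
\end{equation}

The sets $O_\eps$ may shrink to $x_0$. The next two lemmas carry \eqref{fine} over to every point of the fixed set $O$, including those with isotropy.

\begin{lemma}\label{Extend}
The map $h$ extends to a continuous map from $O$ to $Y$.
\end{lemma}
\begin{proof}
Let $f\in C$ be a real contraction. By \eqref{rough}, the number $f(h(x))=\ip{\zeta_x}{f\zeta_x}$ differs from $\tau^{-2}E_B(cfc)(x)$ by at most $2\kappa(2+2\kappa)<1/2$. The latter function is continuous on $X$. If $h$ had two cluster values at some point of $O$, we would get a contradiction by choosing $f$ equal to $1$ at one and $-1$ at the other. As $Y$ is compact, $h$ has a limit at each point of $O$.
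\end{proof}

\begin{lemma}\label{Column}
For every $x_1\in O$ and $\eps>0$ there is $a\in A$ such that $\|a\delta_x-\zeta_x\|\le7\eps/\tau$ for all $x\in X_0$ close enough to $x_1$.
\end{lemma}
\begin{proof}
Choose an arrow from $x_1$ to a point $x_1'\in O_\eps$, and a $B$-elementary contraction $n$ of modulus one near that arrow. Below, $x$ runs over the points of $X_0$ close to $x_1$, and $x'\doteq h_n(x)$. Thus $x'\in O_\eps$, $n\delta_x\in\mathbb{T}\delta_{x'}$ and $n^*\delta_{x'}\in\mathbb{T}\delta_x$. For $t\doteq\tau^{-2}cn^*b\in A$, the estimates \eqref{rough} give
$$\mathrm{dist}(t\zeta_{x'},\mathbb{T}\zeta_x)\le2\kappa/\tau+2\kappa\le1/10 .$$
Regard $t$ as a section over $H$, and let $\eta_x\in H$ be the unique arrow from $h(x')$ to $h(x)$. Then $|t(\eta_x)|\ge9/10$, so the arrows $\eta_x$ stay in a compact set. By Lemma \ref{Extend}, each cluster point $\eta$ of $\eta_x$ as $x\to x_1$ has source $h(x_1')$, and $|t(\eta)|\ge9/10$. On the other hand,
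$$\sum_{s(\eta)=h(x_1')}|t(\eta)|^2=E_C(t^*t)(h(x_1'))=\lim_{x\to x_1}\|t\zeta_{x'}\|^2\le(11/10)^2<2\,(9/10)^2 .$$
So there is only one cluster point $\eta$, and $\eta_x\to\eta$.

Let $m$ be a $C$-elementary contraction of modulus one near $\eta$. Then $m\zeta_{x'}\in\mathbb{T}\zeta_x$ for $x$ close to $x_1$. By \eqref{fine}, the element $a_0\doteq\tau^{-1}mc_\eps n$ satisfies $\|a_0\delta_x-\lambda_x\zeta_x\|\le\eps$ for suitable $\lambda_x\in\mathbb{T}$.

It remains to remove the phases. The number $\lambda_x\ip{\delta_x}{\zeta_x}$ is within $\eps$ of $E_B(a_0)(x)$, which is continuous in $x$. On a small enough neighbourhood of $x_1$, any two of these numbers therefore differ by at most $3\eps$. Since $\ip{\delta_x}{\zeta_x}\ge\tau/2$, any two of the $\lambda_x$ differ by at most $6\eps/\tau$. Dividing $a_0$ by one of them gives the required $a$.
\end{proof}

\subsection{The intertwining operator}
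Fix a continuous $\varphi\colon X\to[0,1]$ with compact support in $O$ and equal to $1$ near $x_0$. Since $h$ is injective on $O\cap X_0$, the formulas
$$V\delta_x\doteq\varphi(x)\zeta_x\quad(x\in O\cap X_0),\qquad V\delta_x\doteq0\quad(x\in X_0\setminus O)$$
define a non-zero contraction on $\H$. We shall prove that $V\in A$. Lemma \ref{Column} and a partition of unity on the support of $\varphi$ show that
\begin{equation}\label{columns}
\inf_{a\in A}\ \sup_{x\in X_0}\|(V-a)\delta_x\|=0 .
\end{equation}
Next, let $g$ be $L(\eps)$-Lipschitz on $X_0$, and take $\tilde g$ from Lemma \ref{Transfer}. Then $|\tilde g(h(x))-g(x)|\le2\eps/\tau$, so that $\|\tilde gV-Vg\|\le2\eps/\tau$. As $\tilde g$ commutes with $C$, we obtain
\begin{equation}\label{quasi}
\|[g,V]\|\le3\eps/\tau,\qquad\|[g,c']\|\le2\eps\quad\text{for every contraction } c'\in C .
\end{equation}

\begin{lemma}\label{Normalize}
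We have $V^*AV\subset A$.
\end{lemma}
\begin{proof}
It suffices to treat $T\doteq V^*mV$ with $m$ a $C$-elementary element. In the basis $(\delta_x)$, the matrix of $T$ has at most one non-zero entry in each row and in each column. By \eqref{central} and \eqref{quasi}, $\|[g,T]\|\to0$ as $L\to0$, uniformly over $L$-Lipschitz functions $g$ on $X_0$. Taking $g=g_x$, we find that $\ip{\delta_{x'}}{T\delta_x}\to0$ uniformly as $d(x,x')\to\infty$.

Let $n$ be $B$-elementary. Each $n\delta_x$ is a multiple of a basis vector. So by \eqref{columns} the function
$$x\longmapsto\ip{n\delta_x}{T\delta_x}=\ip{Vn\delta_x}{mV\delta_x}$$
is a uniform limit on $X_0$ of functions $E_B(n^*a^*ma)$ with $a\in A$. It therefore extends to an element $b_n\in B$.

Let $\chi\colon G\to[0,1]$ be continuous, compactly supported and equal to $1$ on $\{\ell\le R\}$. Choose finitely many elementary $n_j$ with $\sum_j|n_j|^2=\chi$, and put $T_\chi\doteq\sum_jn_jb_{n_j}\in A$. Then
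$$\ip{\delta_{r(\gamma)}}{T_\chi\delta_{s(\gamma)}}=\chi(\gamma)\ip{\delta_{r(\gamma)}}{T\delta_{s(\gamma)}} .$$
Thus $T-T_\chi$ also has at most one non-zero entry in each row and column, and its norm is the supremum of the moduli of its entries. This tends to $0$ as $R\to\infty$.
\end{proof}

Near $x_0$, the approximation \eqref{fine} can be improved to one in operator norm.

\begin{lemma}\label{Local}
For every $\eps>0$ there are $a\in A$ and a neighbourhood $O_1\subset O$ of $x_0$, on which $\varphi=1$, such that $\|(V-a)P\|\le11\eps/\tau$. Here $P$ is the projection onto the closed span of $\{\delta_x:x\in O_1\cap X_0\}$.
\end{lemma}
\begin{proof}
Put $L=L(\eps)$ and $a=\tau^{-1}c_\eps$. Choose $O_1\subset O_\eps$ so that $\varphi=1$ on $O_1$ and distinct points of $O_1\cap X_0$ are at distance greater than $2/L$. The operator $D\doteq(V-a)P$ satisfies $\|D\delta_x\|\le\eps$ for all $x$ by \eqref{fine}. By \eqref{quasi}, $\|[g,D]\|\le5\eps/\tau$ for every $L$-Lipschitz $g$ on $X_0$.

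Let $F\subset O_1\cap X_0$ be finite, and denote by $P_x$ the projection onto $\mathbb{C}\delta_x$. The functions $g_x$, $x\in F$, have disjoint supports. For $\sigma\in\{\pm1\}^F$ put $g_\sigma\doteq\sum_{x\in F}\sigma_xg_x$ and $u_\sigma\doteq\sum_{x\in F}\sigma_xP_x$. Then $g_\sigma$ is a difference of two $L$-Lipschitz functions, and $g_\sigma u_\sigma=P_F\doteq\sum_{x\in F}P_x$. Hence $\|DP_F-g_\sigma Du_\sigma\|\le10\eps/\tau$. Averaging over $\sigma$ yields
$$\Big\|DP_F-\sum_{x\in F}g_xDP_x\Big\|\le10\eps/\tau .$$
The sum has mutually orthogonal columns of norm at most $\eps$, so its norm is at most $\eps$. Since $F$ is arbitrary, $\|D\|\le11\eps/\tau$.
\end{proof}

Simplicity now turns this local approximation into a global one.

\begin{theorem}\label{Intertwine}
If two Cartan subalgebras $B$ and $C$ of $A$ have the same central sequences, there is a non-zero intertwiner from $B$ to $C$.
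\end{theorem}
\begin{proof}
Given $\eps>0$, take $a$, $O_1$ and $P$ from Lemma \ref{Local}. By \eqref{onto} there is a non-zero positive $e\in C$ whose range lies in the closed span of $\{\zeta_x:x\in O_1\cap X_0\}$. Then $VPV^*e=e$ and $PV^*e=V^*e$. As $A$ is simple and unital, $1=\sum_ia_i^*e^2a_i$ for finitely many $a_i\in A$. Put $t_i\doteq ea_i$ and $s_i\doteq V^*t_iV$. By Lemma \ref{Normalize}, $s_i\in A$. Moreover
$$Ps_i=s_i,\qquad VPs_i=t_iV,\qquad\sum_it_i^*t_i=1,\qquad\sum_is_i^*s_i\le1 .$$
It follows that $V=\sum_it_i^*VPs_i$, and so
$$\Big\|V-\sum_it_i^*as_i\Big\|=\Big\|\sum_it_i^*(V-a)Ps_i\Big\|\le\|(V-a)P\|\le11\eps/\tau .$$
Since $\eps$ is arbitrary, $V\in A$. The operators in $V^*CV$ are diagonal in the basis $(\delta_x)$, and those in $VBV^*$ are diagonal in the basis $(\xi_y)$. By maximality of $B$ and $C$, they belong to $B$ and $C$ respectively.
\end{proof}

\section{Outer automorphisms}\label{SecOuter}

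With the topology of pointwise norm convergence, $\Aut(A)$ and its closed subgroup $\Aut_B(A)$ are Polish groups. So is $\U(A)\rtimes\Aut_B(A)$, where $\U(A)$ has the norm topology, and $(u,\theta)\mapsto\ad(u)\circ\theta$ is a continuous homomorphism from this group to $\Aut(A)$. We use the open mapping theorem in the following form \cite[Theorem 1.2.6]{BK}: a continuous homomorphism between Polish groups with non-meagre image is open. This applies whenever the image has countable index.

\subsection{The tori of two Cartan subalgebras}

\begin{theorem}\label{Compare}
For Cartan subalgebras $B$ and $C$ of a unital separable simple $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $\Z_B=\Z_C$;
\item $\T_B\cap\T_C$ has countable index in both $\T_B$ and $\T_C$;
\item $B$ and $C$ have the same central sequences;
\item there is a non-zero $v\in A$ with $vBv^*\subset C$ and $v^*Cv\subset B$.
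\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{Exact} shows that 1 implies 2, and Theorem \ref{Intertwine} shows that 3 implies 4.

Assume 2. The pairs $(u,\theta)$ with $\ad(u)\circ\theta\in\Aut_C(A)$ form a closed subgroup of $\U(A)\rtimes\Aut_B(A)$. Its projection to $\Aut_B(A)$ has image of countable index, so this projection is an open map. If $(b_k)$ is a central sequence of unitaries in $B$, then $\ad(b_k)\to\mathrm{id}$. Hence there are unitaries $u_k\to1$ with $\ad(u_kb_k)\in\Aut_C(A)$ for large $k$. By maximality $u_kb_k\in C$, so $\mathrm{dist}(b_k,C)\to0$. A self-adjoint contraction $g$ is the real part of the unitary $g+i(1-g^2)^{1/2}$, so every central sequence in $B$ is a linear combination of unitary ones. By symmetry, 3 follows.

Assume 4. Replacing $v$ with $vf$ as in \eqref{pass}, we may suppose that for each $c\in C$ there is $b\in B$ with $cv=vb$ and $v^*c=bv^*$. Let $[\alpha]\in\Z_B$. By Lemma \ref{Frame} there is $w\in M_\alpha$ with $(w^*w)(v^*v)\ne0$. Put $w'\doteq\alpha(v)wv^*$. Then $w'^*w'=v(w^*w)(v^*v)v^*\neq0$, and
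$$\alpha(c)w'=\alpha(v)\alpha(b)wv^*=\alpha(v)wbv^*=w'c .$$
Thus $[\alpha]\in\Z_C$. By symmetry, 1 holds.
\end{proof}

Conjugation by $[\alpha]$ takes $\T_B$ to $\T_{\alpha(B)}$ and $\Z_B$ to $\Z_{\alpha(B)}$, so the theorem describes the normalizer of $\Z_B$.

\begin{corollary}\label{Normalizer}
A class $[\alpha]$ normalizes $\Z_B$ if and only if there is a non-zero intertwiner from $B$ to $\alpha(B)$. This happens if and only if $\T_B\cap[\alpha]\T_B[\alpha]^{-1}$ has countable index in both $\T_B$ and $[\alpha]\T_B[\alpha]^{-1}$.
\end{corollary}

\subsection{The centralizer of a torus}
If $v$ is an intertwiner from $B$ to $\alpha(B)$, we identify the spectrum of $\alpha(B)$ with $X$ by means of $\alpha$. Then $h_v$ is a partial homeomorphism of $X$, and $v^*\alpha(b)v=(b\circ h_v)v^*v$ for $b\in B$.

\begin{lemma}\label{Germ}
If $h_v$ agrees on a non-empty open set with the partial homeomorphism given by an open bisection of $G$, then $[\alpha]\in\Z_B$.
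\end{lemma}
\begin{proof}
Choose a non-zero elementary $n$, supported in the bisection, such that $f\doteq n^*n$ has support in the given open set. Then $w\doteq vfn^*$ is not zero. For $b\in B$, let $b'\in B$ agree with $b\circ h_v=b\circ h_n$ on the support of $f$. By \eqref{pass}, $\alpha(b)w=vfb'n^*=wb$.
\end{proof}

\begin{theorem}\label{Centralizer}
Let $B=C(X)$ be a Cartan subalgebra of a unital separable simple $C^*$-algebra $A$. The centralizer of $\T_B$ in $\out(A)$ is $\Z_B$. Consequently $\Z_B$ is the unique maximal abelian subgroup of $\out(A)$ containing $\T_B$, and $\Z_B/\T_B$ embeds into $H^2(X,\mathbb{Z})$. If $H^2(X,\mathbb{Z})=0$, then $\T_B$ is maximal abelian in $\out(A)$.
\end{theorem}
\begin{proof}
In view of Proposition \ref{Exact}, we only have to show that a class $[\alpha]$ centralizing $\T_B$ lies in $\Z_B$.

The pairs $(u,\theta)$ with $\alpha\theta\alpha^{-1}=\ad(u)\circ\theta$ form a closed subgroup of $\U(A)\rtimes\Aut_B(A)$. Its projection to $\Aut_B(A)$ is surjective, hence open. Let $g_k\in B$ be $L_k$-Lipschitz with $L_k\to0$, and put $b_k\doteq e^{ig_k}$. Since $\ad(b_k)\to\mathrm{id}$, there are unitaries $u_k\to1$ with $\ad(\alpha(b_k))=\ad(u_kb_k)$. The centre of $A$ is trivial, so $\|\alpha(b_k)-\lambda_kb_k\|\to0$ for suitable $\lambda_k\in\mathbb{T}$. The unitaries $b_k$ and $\alpha(b_k)$ have the same spectrum, which lies in the arc $\{e^{it}:0\le t\le1\}$. No non-empty subset of this arc is invariant under a non-trivial rotation. By compactness for the Hausdorff metric, $\lambda_k\to1$. Therefore
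\begin{equation}\label{trivial}
\|\alpha(g_k)-g_k\|\to0 .
\end{equation}

Since $\T_{\alpha(B)}=\T_B$, Theorem \ref{Compare} provides a non-zero intertwiner $v$ from $B$ to $\alpha(B)$. By \eqref{trivial} and \eqref{central},
$$(g\circ h_v-g)\,v^*v=v^*\alpha(g)v-v^*vg$$
tends to $0$ as $L\to0$, uniformly over $L$-Lipschitz $g\in B$. Let $O$ be a non-empty open set on which $v^*v$ is bounded away from zero. There is then $L>0$ such that $|g(h_v(x))-g(x)|\le1/2$ for all $x\in O$ and all $L$-Lipschitz $g\in B$. The inequality passes to the pointwise limit $g=g_x$, so $g_x(h_v(x))\ge1/2$. Thus every $x\in O$ is joined to $h_v(x)$ by an arrow in the compact set $\{\ell\le1/L\}$.

Cover this set by finitely many compact subsets $K_j$ of open bisections. The sets of those $x\in O$ that are joined to $h_v(x)$ by an arrow of $K_j$ are relatively closed, and they cover $O$. One of them has non-empty interior, and Lemma \ref{Germ} applies.
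\end{proof}

\begin{remark}\label{Sharp}
The cohomological term cannot be omitted, even for $A\cong\O_2$. Let $A_1=C(\mathbb{T}^2)\rtimes\mathbb{Z}$ be the crossed product by a minimal rotation, with implementing unitary $u$. Let $p\in M_2(C(\mathbb{T}^2))$ be a rank-one projection with non-zero Chern class. The rotation is homotopic to the identity, so there is $z\in M_2(C(\mathbb{T}^2))$ with $z^*z=upu^*$ and $zz^*=p$. The assignments $f\mapsto fp$ and $u\mapsto zu$ define a homomorphism $\Phi\colon A_1\to pM_2(A_1)p$. It is injective by simplicity, and it is surjective because $pM_2(C(\mathbb{T}^2))u^kp=C(\mathbb{T}^2)(zu)^k$ for $k\ge1$.

The algebra $A\doteq A_1\otimes\O_2$ is isomorphic with $\O_2$ \cite{KP}, and $B\doteq C(\mathbb{T}^2)\otimes\D_2$ is a Cartan subalgebra of it. All non-zero projections over $\O_2$ are equivalent, so there is a row $w=(w_1,w_2)$ over $A$ with $w^*w=p\otimes1$ and $ww^*=1$. Then $\alpha\doteq w(\Phi\otimes\mathrm{id})(\cdot)w^*$ is an automorphism of $A$ with $w_1,w_2\in M_\alpha$ and $p_\alpha=p\otimes1$. Hence $[\alpha]\in\Z_B\setminus\T_B$.
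\end{remark}

\section{Notable tori and their Weyl groups}\label{SecNotable}

\subsection{The $2$-adic ring $C^*$-algebra}
Let $\Gamma$ be the group of affine maps $t\mapsto2^kt+q$ with $k\in\mathbb{Z}$ and $q\in\mathbb{Z}[\frac12]$. The diagonal $\D_2$ is a Cartan subalgebra of $\Q_2$. Its spectrum is the ring $\mathbb{Z}_2$ of $2$-adic integers, and its groupoid consists of the germs of elements of $\Gamma$ with source and range in $\mathbb{Z}_2$, see \cite[Section 5]{LarsenLi} and \cite[Section 3.1]{ACR}.

The algebra $C^*(U)=C(\mathbb{R}/\mathbb{Z})$ is a Cartan subalgebra too \cite{OY}. Indeed, by \cite[Section 3.1]{ACR} it is maximal abelian and is the range of a faithful conditional expectation. If $f$ is supported in an arc shorter than a half circle, then $f(U)S_2$ is a normalizer inducing a local inverse of the doubling map. These elements and $U$ generate $\Q_2$. The groupoid is therefore generated by the germs of the doubling map, and its arrows lift to the germs of elements of $\Gamma$ on $\mathbb{R}$.

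The flip-flop preserves both subalgebras. It induces the map $j(t)=-t$ on $\mathbb{R}/\mathbb{Z}$ and the map $j(t)=-1-t$ on $\mathbb{Z}_2$.

\begin{theorem}\label{Qtwo}
Let $B$ be either $C^*(U)$ or $\D_2$.
\begin{enumerate}
\item The group $\T_B$ is maximal abelian in $\out(\Q_2)$.
\item Its normalizer in $\out(\Q_2)$ is $\T_B\rtimes\mathbb{Z}/2\mathbb{Z}$, the second factor being generated by $[\widetilde\lambda_f]$.
\item If $[\alpha]$ is not in this normalizer, then $\T_B\cap[\alpha]\T_B[\alpha]^{-1}$ has uncountable index in at least one of $\T_B$ and $[\alpha]\T_B[\alpha]^{-1}$.
\end{enumerate}
The groups $\T_{C^*(U)}$ and $\T_{\D_2}$ are not conjugate in $\out(\Q_2)$.
\end{theorem}
\begin{proof}
The group $H^2(X,\mathbb{Z})$ vanishes for the circle and for the Cantor set. So $\T_B=\Z_B$, and 1 and 3 follow from Theorem \ref{Centralizer} and Corollary \ref{Normalizer}.

The flip-flop is an involution preserving $B$, so its class normalizes $\T_B$. If this class were in $\T_B$, a unitary normalizer of $B$ would induce $j$. This is impossible, as no germ of $j$ comes from $\Gamma$.

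Conversely, let $[\alpha]$ normalize $\T_B$. By Corollary \ref{Normalizer} there is a non-zero intertwiner $v$ from $B$ to $\alpha(B)$. If $n$ is a normalizer of $B$, so are $\alpha^{-1}(vnv^*)$ and $v^*\alpha(n)v$. They induce $h_vh_nh_v^{-1}$ and $h_v^{-1}h_nh_v$. Thus $h_v$ and its inverse both conjugate germs of $\Gamma$ to germs of $\Gamma$. In the case of the circle, we restrict $h_v$ to a small arc and lift it to $\mathbb{R}$. By Proposition \ref{Affine}, either $h_v$ or $j\circ h_v$ agrees with an element of $\Gamma$ on a non-empty open set. In the first case $[\alpha]\in\T_B$ by Lemma \ref{Germ}. In the second, note that replacing $\alpha$ with $\alpha\circ\widetilde\lambda_f$ leaves $\alpha(B)$ unchanged and replaces $h_v$ with $j\circ h_v$. The same lemma then gives $[\alpha\circ\widetilde\lambda_f]\in\T_B$. This proves 2.

If the two tori were conjugate, Theorem \ref{Compare} would give a non-zero intertwiner from $C^*(U)$ to some $\alpha(\D_2)$. A non-empty open subset of the circle would then be homeomorphic to a subset of the Cantor set, which is impossible.
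\end{proof}

By \cite[Section 6.2]{ACR}, $\Aut_{C^*(U)}(\Q_2)=\{\beta^g:g\in C(\mathbb{T},\mathbb{T})\}$, and $\beta^g$ is inner exactly when $g(z)=k(z)\overline{k(z^2)}$ for some $k\in C(\mathbb{T},\mathbb{T})$. For $C^*(U)$ the theorem therefore takes the following concrete form.

\begin{corollary}
An automorphism $\alpha$ of $\Q_2$ commutes with all the $\beta^g$ modulo inner automorphisms if and only if $\alpha=\ad(u)\circ\beta^{g_0}$ for some $u\in\U(\Q_2)$ and $g_0\in C(\mathbb{T},\mathbb{T})$. Conjugation by $[\alpha]$ permutes the classes $[\beta^g]$ if and only if $\alpha$ or $\alpha\circ\widetilde\lambda_f$ has this form. In particular,
$$C(\mathbb{T},\mathbb{T})\big/\{z\mapsto k(z)\overline{k(z^2)}:k\in C(\mathbb{T},\mathbb{T})\}$$
is a maximal abelian subgroup of $\out(\Q_2)$, with Weyl group $\mathbb{Z}/2\mathbb{Z}$.
\end{corollary}

\subsection{The Cuntz algebras}
The outer Weyl group of $\O_n$ studied in \cite{CHS} is formed from the automorphisms that preserve $\D_n$. Our last result shows that it is the quotient by $\T_{\D_n}$ of the full normalizer of $\T_{\D_n}$ in $\out(\O_n)$.

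\begin{theorem}\label{On}
For $2\le n<\infty$, the group $\T_{\D_n}$ is maximal abelian in $\out(\O_n)$, and its normalizer is the image of $\Aut(\O_n,\D_n)$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{Centralizer}, and the image of $\Aut(\O_n,\D_n)$ clearly normalizes $\T_{\D_n}$. Suppose that $[\alpha]$ normalizes $\T_{\D_n}$, and put $C\doteq\alpha(\D_n)$. By Corollary \ref{Normalizer} there is a non-zero intertwiner from $\D_n$ to $C$.

Intertwiners are stable under left multiplication by normalizers of $C$ and right multiplication by normalizers of $\D_n$. Orbits are dense and the spectra are compact and totally disconnected. Hence there are finitely many intertwining partial isometries whose range projections add up to $1$. Split their initial projections into projections $S_\mu S_\mu^*$, and multiply on the right by the corresponding $S_\mu$. We obtain intertwining isometries $v_1,\dots,v_m$ with $\sum_iv_iv_i^*=1$.

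The unit generates $K_0(\O_n)=\mathbb{Z}/(n-1)\mathbb{Z}$ \cite{CuntzK}, so $m\equiv1$ modulo $n-1$. There are therefore words $\nu_1,\dots,\nu_m$ with $\sum_iS_{\nu_i}S_{\nu_i}^*=1$. The unitary $u\doteq\sum_iv_iS_{\nu_i}^*$ satisfies $u\D_nu^*\subset C$, and equality holds by maximality. Thus $\ad(u^*)\circ\alpha\in\Aut(\O_n,\D_n)$.
\end{proof}

\appendix
\section{Local conjugacies of the dyadic affine group}
The following fact was used in Theorem \ref{Qtwo}. For globally defined maps, the real case corresponds to the computation of the Weyl group in \cite{OY}, and the $2$-adic case is close to \cite[Proposition 5.5]{BT}. We need a local statement, so we give a proof.

\begin{proposition}\label{Affine}
Let $h$ be a homeomorphism between non-empty open subsets of $\mathbb{R}$, or of the $2$-adic field $\mathbb{Q}_2$. Suppose that for every $\gamma\in\Gamma$ the maps $h\gamma h^{-1}$ and $h^{-1}\gamma h$ agree locally with elements of $\Gamma$ wherever they are defined. Then, on some non-empty open set, $h(t)=\pm2^kt+q$ with $k\in\mathbb{Z}$ and $q\in\mathbb{Z}[\frac12]$.
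\end{proposition}
\begin{proof}
We first show that $h$ is affine on some non-empty open set. Note that distinct elements of $\Gamma$ agree at no more than one point.

In the real case, let $I$ be a bounded open interval in the domain of $h$, and let $q$ be a dyadic rational with $0<q<|I|$. By connectedness there is a single $\gamma_q\in\Gamma$ with $h(t+q)=\gamma_q(h(t))$ whenever $t,t+q\in I$. We have $\gamma_q=\gamma_{q/2}^2$. So the slope of $\gamma_q$ is $2^k$ with $k$ divisible by every power of $2$, and $\gamma_q$ is a translation. Thus $h(t+q)-h(t)$ does not depend on $t$. By continuity this holds for all real $q$ with $0<q<|I|$, and $h$ is affine on $I$.

In the $2$-adic case, let $t_0+2^N\mathbb{Z}_2$ lie in the domain of $h$. On this coset $h(t+2^N)=\gamma_t(h(t))$, where $\gamma_t\in\Gamma$ is locally constant in $t$. By compactness, $\gamma_t$ depends only on $t$ modulo $2^M$ for some $M\ge N$. Iterating $2^{M-N}$ times, we get a single $\gamma\in\Gamma$ with $h(t+2^M)=\gamma(h(t))$ on $I\doteq t_0+2^M\mathbb{Z}_2$. This $\gamma$ maps the compact open set $h(I)$ onto itself. It therefore preserves Haar measure, so it is the translation by some $q$. Then $h(t_0+2^Mi)=h(t_0)+iq$ for all $i\in\mathbb{N}$, and by density $h$ is affine on $I$.

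In both cases $h(t)=at+e$ on a non-empty open set $I$, with $a\neq0$. The map $h$ conjugates the translation by a power of $2$ of small absolute value to the translation by $a$ times that power. Hence $a\in\mathbb{Z}[\frac12]$. The same argument for $h^{-1}$ gives $a^{-1}\in\mathbb{Z}[\frac12]$, so $a=\pm2^k$. Finally, take a dyadic rational $t_1\in I$. Near $t_1$, the map $h$ conjugates $t\mapsto2t-t_1$ to $t\mapsto2t-h(t_1)$. So $h(t_1)$ is a dyadic rational, and so is $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACR} V.~Aiello, R.~Conti, S.~Rossi, \emph{A look at the inner structure of the $2$-adic ring $C^*$-algebra and its automorphism groups}, Publ. Res. Inst. Math. Sci. 54 (2018); arXiv:1604.06290.

\bibitem{ACR2} V.~Aiello, R.~Conti, S.~Rossi, \emph{Diagonal automorphisms of the $2$-adic ring $C^*$-algebra}, Q. J. Math. 69 (2018); arXiv:1701.04033.

\bibitem{BarlakLi} S.~Barlak, X.~Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. 316 (2017); arXiv:1511.02697.

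\bibitem{BK} H.~Becker, A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

\bibitem{BT} C.~Bruce, T.~Takeishi, \emph{Every countable group is the outer automorphism group of a topological full group}, arXiv:2612.03189.

\bibitem{Connes} A.~Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).

\bibitem{CHS} R.~Conti, J.~H.~Hong, W.~Szyma\'nski, \emph{The Weyl group of the Cuntz algebra}, Adv. Math. 231 (2012).

\bibitem{Cuntz} J.~Cuntz, \emph{Automorphisms of certain simple $C^*$-algebras}, in: Quantum fields -- algebras, processes, Springer, 1980.

\bibitem{CuntzK} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. 113 (1981).

\bibitem{KP} E.~Kirchberg, N.~C.~Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\O_2$}, J. Reine Angew. Math. 525 (2000).

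\bibitem{Kishimoto} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. 81 (1981).

\bibitem{Komura} F.~Komura, \emph{Weyl groups of groupoid $C^*$-algebras}, arXiv:2409.04906.

\bibitem{Komura2} F.~Komura, \emph{Cartan-preserving $*$-automorphism groups: realization and obstructions for compact abelian groups}, arXiv:2607.18844.

\bibitem{Kumjian} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. 38 (1986).

\bibitem{LarsenLi} N.~S.~Larsen, X.~Li, \emph{The $2$-adic ring $C^*$-algebra of the integers and its representations}, J. Funct. Anal. 262 (2012).

\bibitem{MaWu} X.~Ma, J.~Wu, \emph{Almost elementariness and fiberwise amenability for \'etale groupoids}, arXiv:2011.01182.

\bibitem{OY} D.~Oyetunbi, D.~Yang, \emph{Endomorphisms of the $2$-adic ring $C^*$-algebra and its Weyl group}, arXiv:2607.26172.

\bibitem{Phillips} J.~Phillips, \emph{Central sequences and automorphisms of $C^*$-algebras}, Amer. J. Math. 110 (1988).

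\bibitem{Popa} S.~Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. 163 (2006).

\bibitem{Renault} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. 61 (2008); arXiv:0803.2284.

\bibitem{ST} J.~\v{S}pakula, A.~Tikuisis, \emph{Relative commutant pictures of Roe algebras}, Comm. Math. Phys. 365 (2019).

\bibitem{SW} J.~\v{S}pakula, R.~Willett, \emph{On rigidity of Roe algebras}, Adv. Math. 249 (2013).

\bibitem{WW} S.~White, R.~Willett, \emph{Cartan subalgebras in uniform Roe algebras}, Groups Geom. Dyn. 14 (2020).

\end{thebibliography}

\end{document}
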